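\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\title[Generalized Chern conjecture]{Generalized Chern conjecture on hypersurfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns complete hypersurfaces with non-zero constant mean curvature $H$ and constant scalar curvature in the unit sphere $S^{n+1}(1)$. Let $S$ be the squared norm of the second fundamental form, and let $S_q$ be its value on the Clifford torus $S^{n-q}\times S^q$ of mean curvature $H$. We prove that if $S\leq S_2$, then the hypersurface is totally umbilical or a Clifford torus. This solves a problem of Gu, Lei and Xu. We also obtain the same conclusion from $S\leq S_q$ whenever $q\leq(\log n)^a$, where $a>0$ is an absolute constant. Both results hold for every $H\neq0$ and have counterparts in Euclidean space.
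\end{abstract}

\maketitle

\section{Introduction}

\noindent
The study of gaps for the squared norm $S$ of the second fundamental form began with Simons \cite{s}. By his work and that of Chern, do Carmo and Kobayashi \cite{cdk} and Lawson \cite{l}, a compact minimal hypersurface of $S^{n+1}(1)$ with $S\leq n$ is an equator or a Clifford torus. Chern conjectured that the constant values of $S$ form a discrete set, and the value following $n$ is expected to be $2n$. After the work of Peng and Terng \cite{pt}, Yang and Cheng \cite{yc} and others, the best general lower bound for this value is $8n/5$, due to Li, Xu, Xu and Zhao \cite{lxxz}. When the sum $f_3$ of the cubes of the principal curvatures is also constant, Cheng, Wei and Yamashiro \cite{cwy} obtained $1.8252n-0.712898$ for complete hypersurfaces, and the sharp bound $2n$ was recently reached in \cite{gtyz} and \cite{g}.

We consider non-zero constant mean curvature $H$, for which the Clifford tori no longer share a single value of $S$. Let $N^{n+1}(c)$ be the simply connected space form of curvature $c$, and suppose $H>0$ and $H^2+c>0$. For an integer $0\leq q\leq n-1$, put
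$$
\mu_q=\frac{nH+\sqrt{n^2H^2+4q(n-q)c}}{2(n-q)},\qquad
S_q=(n-q)\mu_q^2+\frac{qc^2}{\mu_q^2}.
$$
Let $\Sigma_q\subset N^{n+1}(c)$ be the complete isoparametric hypersurface with principal curvatures $\mu_q$ and $-c/\mu_q$ of multiplicities $n-q$ and $q$. It has mean curvature $H$ and $S=S_q$, and
$$
nH^2=S_0<S_1<\cdots<S_{n-1}.
$$
Here $\Sigma_0$ is a totally umbilical sphere. For $q\geq1$ and $c=1$, $\Sigma_q$ is the Clifford torus
$$
S^{n-q}\Bigl(\frac1{\sqrt{1+\mu_q^2}}\Bigr)\times S^q\Bigl(\frac{\mu_q}{\sqrt{1+\mu_q^2}}\Bigr),
$$
while for $c=0$ and $c=-1$ it is a cylinder $S^{n-q}\times\mathbb R^q$ or $S^{n-q}\times\mathbb H^q$. In this setting Chern's conjecture takes the following form (see \cite{glx}).

\vskip2mm
\noindent
{\bf Generalized Chern conjecture}. For given $n$ and $H$, the values of $S$ on compact hypersurfaces of $S^{n+1}(1)$ with constant mean curvature $H$ and constant scalar curvature form a discrete set.
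\vskip2mm

\noindent
For $n=3$ this was proved by de Almeida and Brito \cite{ab} and Chang \cite{ch}. In all dimensions, Cheng and Nakagawa \cite{cn} and Xu \cite{x} established the first gap $(S_0,S_1)$. For small $H$, Xu and Tian \cite{xt} found a gap above $S_{n-1}$. In 2018, Gu, Lei and Xu \cite{glx} asked for the optimal second gap.

\vskip2mm
\noindent
{\bf Problem}. Let $M^n$, $n\geq4$, be a compact hypersurface of $S^{n+1}(1)$ with non-zero constant mean curvature and constant scalar curvature. If $S_1\leq S\leq S_2$, must $M^n$ be $\Sigma_1$ or $\Sigma_2$?
\vskip2mm

\noindent
They proved the following partial result, together with a version for complete hypersurfaces in space forms. To our knowledge it has not been improved.

\begin{theorem}[\cite{glx}]\label{old}
Let $M^n$ be as in the first sentence of the Problem. If $S>S_1$, then $S>S_1+B_n\frac{nH^2}{n-1}$, where $B_n=\frac15$ for $n\leq20$ and $B_n=\frac{49}{250}$ for $n>20$.
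\end{theorem}

\noindent
As $H\to0$, this gap is of order $H^2$, whereas $S_2-S_1$ is of order $H$. Our first theorem answers the Problem affirmatively, with completeness in place of compactness. We say that $M^n$ is $\Sigma_q$ if its image is congruent to $\Sigma_q$.

\begin{theorem}\label{second}
Let $M^n$, $n\geq3$, be a complete hypersurface of $N^{n+1}(c)$ with constant scalar curvature and constant mean curvature $H>0$, where $H^2+c>0$. If $S\leq S_2$, then $M^n$ is $\Sigma_0$, $\Sigma_1$ or $\Sigma_2$.
\end{theorem}

\noindent
Our second theorem gives arbitrarily many optimal gaps when the dimension is large.

\begin{theorem}\label{higher}
There is an absolute constant $A$ with the following property. Let $q\geq3$, $\log n\geq q^A$ and $c\geq0$. Let $M^n$ be a complete hypersurface of $N^{n+1}(c)$ with constant scalar curvature and constant mean curvature $H>0$. If $S\leq S_q$, then $M^n$ is one of $\Sigma_0,\Sigma_1,\dots,\Sigma_q$.
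\end{theorem}

\begin{remark}
The hypersurfaces are only assumed to be immersed. There is no condition on $f_3$ or on volume growth, and the bound on $n$ does not depend on $H$. The theorems determine all possible values of $S$ up to $S_2$, respectively $S_q$. They make no assertion about larger values.
\end{remark}

\noindent
Complete hypersurfaces of $\mathbb R^4$ with constant mean and scalar curvature were classified by Cheng and Wan \cite{cw}. In $\mathbb R^5$, N\'u\~nez \cite{n} determined the possible values of $S\leq8H^2$ but left the case $S=8H^2$ unclassified. Ge and Tao \cite{gt} treated that case when the Gauss--Kronecker curvature is non-negative. Taking $c=0$ above removes this assumption and gives a result in all dimensions. In the next two statements, either $q=2$ and $n\geq3$, or $q\geq3$ and $\log n\geq q^A$.

\begin{corollary}
A complete hypersurface of $\mathbb R^{n+1}$ with constant mean curvature $H\neq0$ and constant $S\leq n^2H^2/(n-q)$ is $S^{n-i}\times\mathbb R^i$ for some $0\leq i\leq q$.
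\end{corollary}

\noindent
A hypersurface of $S^{n+1}(1)$ with constant $H\neq0$ is biharmonic exactly when $S=n$ (see \cite{ni}). Hence we also improve the gap of Nistor \cite{ni}.

\begin{corollary}\label{bih}
A complete biharmonic hypersurface of $S^{n+1}(1)$ with constant mean curvature $H\geq1-2q/n>0$ is $S^n(1/\sqrt2)$ or $S^{n-i}(1/\sqrt2)\times S^i(1/\sqrt2)$ for some $1\leq i\leq q$.
\end{corollary}

\noindent
We use some standard tools that also appear in the work of Cheng, Wei and Yamashiro \cite{cwy}, which builds on \cite{pt} and \cite{yc}. Differentiating the constant traces of the second fundamental form $h$ twice and using the Ricci formula determines certain contractions of $\nabla^2h$. The Peng--Terng identity bounds $\nabla^2h$, and the generalized maximum principle is applied to a symmetric function of the principal curvatures. We regard one of these contractions as a second elliptic equation for $h$, with an operator of the type introduced by Cheng and Yau \cite{cy}. For Theorem \ref{higher}, we use a function with a logarithmic cut-off, whereas \cite{cwy} uses the fourth power sum. For Theorem \ref{second}, we use the least principal curvature, as Gu, Lei and Xu did. The new points there are a sharp algebraic inequality and the treatment of the endpoint $S=S_2$.

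\section{Preliminaries}

\noindent
Throughout, $M^n$ is connected and complete, $H>0$ is constant and $H^2+c>0$. The scalar curvature $n(n-1)c+n^2H^2-S$ is constant, so $S$ is constant. Computations at a point are made in an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$. Norms of tensors and matrices are Hilbert--Schmidt norms. The tensor $h_{ijl}$ is symmetric, and the Gauss equation, the Ricci formula and Simons' formula are
\begin{gather}
R_{ijlr}=c(\delta_{il}\delta_{jr}-\delta_{ir}\delta_{jl})+h_{il}h_{jr}-h_{ir}h_{jl},\notag\\
h_{ijlr}-h_{ijrl}=\sum_sh_{sj}R_{silr}+\sum_sh_{is}R_{sjlr},\notag\\
\Delta h=nHh^2+(nc-S)h-ncHI.\label{simons}
\end{gather}
In particular, the sectional curvature is bounded. Thus the generalized maximum principle of Omori \cite{o} applies: if $u\in C^2(M)$ is bounded above, there is a sequence of points along which $u\to\sup u$ and the largest eigenvalue of $\nabla^2u$ has non-positive upper limit.

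If $D$ is a smooth symmetric $2$-tensor with eigenvalues $d_i$ and $\Phi\in C^2(\mathbb R)$, then $\tr\Phi(D)$ is of class $C^2$. In an eigenframe of $D$ we have (see \cite{ls})
\begin{equation}\label{spectral}
(\tr\Phi(D))_{ll}=\sum_i\Phi'(d_i)D_{ii,ll}+\sum_{i,j}\Phi'[d_i,d_j]D_{ij,l}^2.
\end{equation}
Here $\varphi[s,t]=(\varphi(s)-\varphi(t))/(s-t)$ and $\varphi[s,s]=\varphi'(s)$.

We now normalize $h$. The function $nc+nH(x-c/x)$ increases strictly from $nH^2$ to $\infty$ on $[H,\infty)$. Hence there is a unique $\mu\geq H$ such that
$$
S=nc+nH(\mu+\nu),\qquad \nu:=-c/\mu<\mu.
$$
Define
$$
B=\frac{\mu I-h}{\mu-\nu},\qquad P=I-B,\qquad T=\nabla B,
$$
$$
m=\tr B,\qquad k=\tr P=n-m.
$$
The constants $m$ and $k$ need not be integers. We have $k=n(H\mu+c)/(\mu^2+c)$ and
$$
\frac{dk}{d\mu}=-n\,\frac{H(\mu-H)^2+(H^2+c)(2\mu-H)}{(\mu^2+c)^2}<0.
$$
So $m$ is a strictly increasing function of $S$ with range $[0,n)$. Since $nH=k\mu+m\nu$, the equality $m=q$ means $\mu=\mu_q$, that is, $S=S_q$. Therefore
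\begin{equation}\label{mq}
S\leq S_q\quad\Longleftrightarrow\quad m\leq q.
\end{equation}
For $c=1$ and $S=n$ we get $\mu=1$ and $m=n(1-H)/2$. This shows how Corollary \ref{bih} follows from the theorems.

Let $b_1\geq\dots\geq b_n$ be the eigenvalues of $B$, and put
$$
p_i=1-b_i,\qquad E=\tr B^3-m,
$$
$$
\alpha=\mu(\mu-\nu),\qquad\beta=-\nu(\mu-\nu),\qquad
\kappa=nH(\mu-\nu)=\alpha k-\beta m.
$$
Then $\alpha,\kappa>0$, $\alpha+\beta=(\mu-\nu)^2>0$, and $\beta$ has the sign of $c$. From $\lambda_i=\mu p_i+\nu b_i$ we obtain
\begin{equation}\label{curv}
c+\lambda_i\lambda_j=\alpha p_ip_j+\beta b_ib_j,\qquad
\mathrm{Ric}_{ii}=\alpha p_i(k-p_i)+\beta b_i(m-b_i).
\end{equation}
Finally, set
$$
\Box=\sum_{i,j}B_{ij}\nabla_i\nabla_j,\qquad
Q(x,y,z)=2(xy+yz+zx)-x^2-y^2-z^2.
$$

\begin{lemma}
The following identities hold:
\begin{gather}
\Delta B=\kappa BP,\qquad \tr BP=0,\qquad |B|^2=m,\qquad |P|^2=k,\label{lapB}\\
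E=\sum_ib_ip_i^2=\sum_ib_i^2(b_i-1),\qquad |T|^2=\kappa E,\label{E}\\
\sum_iT_{iil}=\sum_ib_iT_{iil}=0,\label{traces}\\
(\Box B)_{ii}=\alpha Ep_i-\sum_{j,l}T_{ijl}^2+\beta b_i(mb_i-m-E).\label{box}
\end{gather}
Moreover, $(\Delta T)_{ijl}=\omega_{ijl}T_{ijl}$, where
\begin{equation}\label{omega}
\omega_{ijl}=\kappa(2-b_i-b_j-b_l)+\alpha Q(p_i,p_j,p_l)+\beta\bigl(m+Q(b_i,b_j,b_l)\bigr).
\end{equation}
In particular, the Peng--Terng identity takes the form
\begin{equation}\label{PT}
\frac\kappa2\Delta E=|\nabla T|^2+\sum_{i,j,l}\omega_{ijl}T_{ijl}^2.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{simons} reads $\Delta h=nH(h-\mu I)(h-\nu I)$, that is, $\Delta B=\kappa BP$. Its trace gives the rest of \eqref{lapB} and the two expressions for $E$. Also $0=\frac12\Delta|B|^2=|T|^2-\kappa E$. Differentiating the constants $\tr B$ and $|B|^2$ gives \eqref{traces} and
$$
\sum_lb_lB_{ll,ii}=-\sum_{j,l}T_{ijl}^2.
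$$
By the Ricci formula and \eqref{curv},
$$
B_{ii,ll}-B_{ll,ii}=(b_i-b_l)(\alpha p_ip_l+\beta b_ib_l).
$$
Multiplying by $b_l$ and summing over $l$ proves \eqref{box}.

Commuting derivatives twice, we have
\begin{align*}
\Delta h_{ijl}=(\Delta h_{ij})_l+\sum_{r,s}\bigl(&2h_{rjs}R_{rils}+2h_{irs}R_{rjls}+h_{ijr}R_{rsls}\\
&+h_{rj}R_{rils,s}+h_{ir}R_{rjls,s}\bigr).
\end{align*}
By \eqref{simons} and \eqref{traces}, the six terms on the right are $h_{ijl}$ multiplied by
$$
nc-S+nH(\lambda_i+\lambda_j),\qquad 2(c+\lambda_i\lambda_l),\qquad 2(c+\lambda_j\lambda_l),
$$
$$
(n-1)c+nH\lambda_l-\lambda_l^2,\qquad\lambda_j(\lambda_i-\lambda_j),\qquad\lambda_i(\lambda_j-\lambda_i),
$$
respectively. These factors add up to
$$
\bigl[2nc-S+nH(\lambda_i+\lambda_j+\lambda_l)\bigr]+\bigl[3c+Q(\lambda_i,\lambda_j,\lambda_l)\bigr].
$$
The first bracket is $\kappa(2-b_i-b_j-b_l)+\beta m$, because $nc+nH\nu=\beta m$. The second is $\alpha Q(p_i,p_j,p_l)+\beta Q(b_i,b_j,b_l)$ by \eqref{curv}. This proves \eqref{omega}, and \eqref{PT} follows from $|T|^2=\kappa E$.
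\end{proof}

\begin{lemma}\label{positive}
We have $0\leq b_i\leq\sqrt m$ and
\begin{equation}\label{basic}
\sum_{b_i\leq1/2}b_i\leq4E,\qquad |BP|^2\leq\sqrt m\,E,\qquad
|\nabla E|\leq3m^{1/4}\sqrt\kappa\,E.
\end{equation}
Either $E>0$ everywhere, or $m$ is an integer and $M^n$ is $\Sigma_m$.
\end{lemma}

\begin{proof}
Let $u=\sum_i\min(b_i,0)^4$. By \eqref{spectral}, \eqref{lapB} and convexity,
$$
\Delta u\geq4\kappa\sum_{b_i<0}b_i^4(1-b_i)\geq4\kappa u.
$$
Since $u$ is bounded, the generalized maximum principle gives $u=0$. Thus $B\geq0$, and the first two inequalities in \eqref{basic} follow from \eqref{E}. The third follows from $E_l=-3\sum_ib_ip_iT_{iil}$, which is a consequence of \eqref{traces}.

By the third inequality, $E$ vanishes identically if it vanishes at one point. In that case every $b_i$ is $0$ or $1$. So $m$ is an integer, and the principal curvatures are the constants $\mu$ and $\nu$, with multiplicities $n-m$ and $m$. A complete hypersurface with these principal curvatures is $\Sigma_m$ (see \cite[Chapter 3]{cr}).
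\end{proof}

\noindent
The next computation is that of Gu, Lei and Xu \cite{glx}, written in our notation.

\begin{lemma}\label{top}
Suppose $E>0$, and put $x=b_1$, $y=b_2$. Then $x>1$. If $x>y$ everywhere, then $x$ is smooth, $x_l=T_{11l}$, and
\begin{equation}\label{lapx}
\Delta x=-\kappa x(x-1)+2\sum_{j\geq2}\sum_l\frac{T_{1jl}^2}{x-b_j}
\leq-\kappa x(x-1)+\frac{2\kappa E}{3(x-y)}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $x>1$ follows from $E=\sum_i b_i^2(b_i-1)>0$. The equalities are the variation formulas for a simple eigenvalue, combined with \eqref{lapB}. For the last inequality, the symmetry of $T$ gives
$$
\kappa E=|T|^2\geq3\sum_{j\geq2}T_{11j}^2+3\sum_{j,l\geq2}T_{1jl}^2=3\sum_{j\geq2}\sum_lT_{1jl}^2.\qedhere
$$
\end{proof}

\section{A proof of Theorem \ref{second}}

\noindent
By \eqref{mq} we have $m\leq2$. In view of Lemma \ref{positive}, we assume $E>0$ and derive a contradiction.

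Let $x=b_1>1$ and $y=b_2$. Since $x^2+y^2\leq2$, we have
$$
1-y\geq\frac{x^2-1}{1+y}>0.
$$
Thus $0\leq b_i<1$ for $i\geq2$, and \eqref{E} yields
\begin{equation}\label{key}
\begin{aligned}
E&\leq x^2(x-1)-y^2(1-y)\leq(x-1)\Bigl(x^2-\frac{y^2(x+1)}{1+y}\Bigr)\\
&=(x-1)(x-y)\Bigl(x+\frac y{1+y}\Bigr)\leq(x-1)(x-y)\Bigl(x+\frac12\Bigr).
\end{aligned}
\end{equation}
Put $w=x-1>0$. Substituting \eqref{key} into \eqref{lapx}, we get
$$
\Delta w\leq-\frac\kappa3w^2.
$$
The generalized maximum principle, applied to $-w$, gives $\inf w=0$. If $M^n$ is compact, this is already a contradiction.

Suppose that $M^n$ is non-compact. By \eqref{E} and the first inequality in \eqref{key},
\begin{equation}\label{wE}
w^2\leq E\leq2w.
\end{equation}
So each $b_i$ approaches the set $\{0,1\}$ as $w\to0$, and $m$ must be an integer. Since $m\geq x^2>1$, we have $m=2$.

We now refine the estimate at points where $w$ is small. The constants in $O(\cdot)$ depend only on $n$, $H$ and $c$. At such points $b_1,b_2$ are close to $1$ and the other $b_i$ are close to $0$. Put $\sigma=\sum_{i\geq3}b_i$, so that $y=1-w-\sigma$. All terms of the sum $\sum_{i\geq2}b_ip_i=xw$ are non-negative, hence $\sigma=O(w)$. The equation $|B|^2=2$ becomes
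$$
2\sigma=w^2+(w+\sigma)^2+\sum_{i\geq3}b_i^2.
$$
It follows that $\sigma=w^2+O(w^3)$, and therefore
$$
x-y=2w+O(w^2),\qquad E=3w^2+O(w^3),\qquad |T|=O(w).
$$
We have $T_{11l}=w_l$, and \eqref{traces} gives $T_{22l}=-w_l+O(w^2)$. Writing $Z=\sum_{l\geq3}T_{12l}^2$, we find
\begin{align*}
\kappa E&\geq T_{111}^2+3T_{112}^2+3T_{122}^2+T_{222}^2+6Z\\
&=4(w_1^2+w_2^2)+6Z+O(w^3).
\end{align*}
Consequently,
$$
\sum_lT_{12l}^2=w_1^2+w_2^2+Z+O(w^3)\leq\frac\kappa2w^2+\frac13|\nabla w|^2+O(w^3).
$$
In the equality in \eqref{lapx}, the terms with $j\geq3$ are $O(w^2)$. Hence
$$
\Delta w\leq-\frac\kappa2w+\frac{|\nabla w|^2}{3w}+O(w^2),
$$
which means $\Delta w^{2/3}\leq\bigl(-\frac\kappa3+O(w)\bigr)w^{2/3}$.

By \eqref{curv}, the Ricci eigenvalues tend to $\beta$ or to $\alpha(n-3)\geq0$ as $w\to0$. If $\beta<0$, then $\alpha>|\beta|$, so $\kappa=\alpha(n-2)+2|\beta|>n|\beta|$. Thus in all cases there is $\tau>0$ such that
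\begin{equation}\label{small}
\Delta w^{2/3}\leq-\frac{3\kappa}{10}w^{2/3},\qquad
\mathrm{Ric}\geq-\frac{\kappa}{n-1}\qquad\text{on }\{w<\tau\}.
\end{equation}
By \eqref{basic}, $\log E$ is Lipschitz. Together with \eqref{wE} and $\inf w=0$, this shows that $\{w<\tau\}$ contains geodesic balls of every radius $R$.

The first inequality in \eqref{small} provides a positive supersolution on such a ball, so its first Dirichlet eigenvalue is at least $3\kappa/10$. By the second inequality and Cheng's comparison theorem \cite{c}, this eigenvalue is at most that of a ball of radius $R$ in the $n$-dimensional hyperbolic space of curvature $-\kappa/(n-1)^2$. The latter tends to $\kappa/4$ as $R\to\infty$. This contradiction proves Theorem \ref{second}.
\qed

\section{A proof of Theorem \ref{higher}}

\noindent
By \eqref{mq}, Lemma \ref{positive} and Theorem \ref{second}, it suffices to derive a contradiction from
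$$
2<m\leq q,\qquad E>0.
$$
A homothety of the ambient space leaves the endomorphism $B$ unchanged and multiplies $c,\alpha,\beta,\kappa$ by a common positive factor. Since $c\geq0$, we may therefore assume
\begin{equation}\label{norm}
\alpha=\frac1k,\qquad\kappa+\beta m=1,\qquad\beta\geq0,\qquad0<\kappa\leq1.
\end{equation}

In this section $C$ denotes a constant of the form $q^a$, where $a$ is an absolute exponent that may change from line to line. In particular, $C$ does not depend on $n$ or $H$. We assume $k\geq n/2$, and we shall impose finitely many conditions of the form $\log k\geq C$ by saying that $k$ is large. All of them follow from $\log n\geq q^A$ for a suitable absolute constant $A$.

By Lemma \ref{positive}, \eqref{curv} and \eqref{omega}, the quantities $b_i$, $|p_i|$, $E$, $|\mathrm{Ric}_{ii}|$ and $|\omega_{ijl}|$ are at most $C$. Applying \eqref{spectral} to $E=\tr(B^3-\frac32B^2)+\frac m2$ gives
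$$
E_{ll}=-3\sum_ib_ip_iB_{ii,ll}+3\sum_{i,j}(b_i+b_j-1)T_{ijl}^2.
$$
Summing over $l$ shows that $|\Delta E|\leq C\kappa E$. Then \eqref{PT} bounds $\nabla T$, and the same formula bounds each $E_{ll}$. Altogether,
\begin{equation}\label{bounds}
\begin{gathered}
|\nabla T|^2\leq C\kappa E,\qquad |\Delta B|^2+|\Delta T|^2\leq CE,\\
|\nabla E|+|\Delta E|+|E_{ll}|\leq CE.
\end{gathered}
\end{equation}

We shall sum \eqref{box} over the indices for which $b_i$ is much smaller than $E$. There are about $k$ of them, so the terms $\alpha Ep_i$ add up to about $E$. Lemmas \ref{fisher} and \ref{glaeser} will show that the terms involving $T$ are negligible in comparison. Their proofs use the heat semigroup, which gives constants independent of $n$.

Let $X_t$ be the diffusion with generator $\Delta$ starting at a point $o$, driven by a standard Brownian motion $W_t$ in $T_oM$. We write $\mathbb E$ for expectation, so that $e^{t\Delta}u(o)=\mathbb E[u(X_t)]$. Since $\mathrm{Ric}\geq-C$, the diffusion does not explode \cite{h}. If $u$ is smooth and $u,\Delta u$ are bounded, then $e^{t\Delta}u=u+\int_0^te^{s\Delta}\Delta u\,ds$. For such $u$ and any $\Lambda>0$, it follows that
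\begin{gather}
u=\int_0^\infty e^{-\Lambda t}e^{t\Delta}(\Lambda u-\Delta u)\,dt,\label{resolvent}\\
u\geq0,\quad\Delta u\leq Cu\quad\Longrightarrow\quad e^{t\Delta}u\leq e^{Ct}u.\label{growth}
\end{gather}
We also use Bismut's formula (see \cite{el}, \cite{t}). For a bounded smooth function $u$ and $v\in T_oM$, it states that
$$
\langle\nabla e^{t\Delta}u,v\rangle=\frac1{\sqrt2\,t}\,
\mathbb E\Bigl[u(X_t)\int_0^t\langle\Theta_sv,dW_s\rangle\Bigr],
$$
where $\Theta_0=I$ and $\Theta_s'=-\mathrm{Ric}\,\Theta_s$ in the parallel frame along $X_s$. As $|\Theta_sv|\leq e^{Cs}|v|$, the stochastic integral has fourth moment at most $3e^{4Ct}t^2|v|^4$. H\"older's inequality gives
\begin{equation}\label{bismut}
|\nabla e^{t\Delta}u|\leq e^{Ct}t^{-1/2}\bigl(e^{t\Delta}|u|^{4/3}\bigr)^{3/4}.
\end{equation}

\begin{lemma}\label{fisher}
At every point and for every fixed $l$,
$$
\sum_{i,j}\frac{T_{ijl}^2}{b_i+E/k}\leq C,\qquad
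\sum_{i,j}\frac{p_j^2\,T_{ijl}^2}{b_i+E/k}\leq CE.
$$
\end{lemma}

\begin{proof}
We first replace $B$ by a matrix-valued function. Regard $N^{n+1}(c)$ as a sphere or a hyperplane in $\mathbb R^{n+2}$, with unit normal $z$. Let $e_{n+1}$ be the unit normal of $M^n$, and let $\partial_l$ denote the ordinary derivative along $e_l$. Then $\partial_lz=\sqrt c\,e_l$ and $\partial_le_{n+1}=-he_l$. The orthonormal normal fields
$$
\xi=\frac{\sqrt\beta\,z-\sqrt\alpha\,e_{n+1}}{\mu-\nu},\qquad
\eta=\frac{\sqrt\alpha\,z+\sqrt\beta\,e_{n+1}}{\mu-\nu}
$$
satisfy $\partial_l\xi=\sqrt\alpha\,Pe_l$ and $\partial_l\eta=\sqrt\beta\,Be_l$. Extend $B$ and $P$ by zero on the normal plane, and put
$$
G=B+\eta\otimes\eta,\qquad\widetilde G=G+\frac EkI_{n+2},\qquad
\zeta=\sqrt\beta\,\eta-\sqrt\alpha\,\xi.
$$
The tangential part $v^\top$ of a constant vector $v$ satisfies
$$
\nabla_lv^\top=-\sqrt\alpha\,\langle v,\xi\rangle Pe_l-\sqrt\beta\,\langle v,\eta\rangle Be_l.
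$$
Hence
\begin{equation}\label{dG}
\partial_l\langle Gv,v\rangle=T(e_l,v^\top,v^\top)+2\langle\zeta,v\rangle\langle BPe_l,v\rangle.
\end{equation}
By \eqref{traces}, we have $\sum_lT(e_l,\nabla_lv^\top,v^\top)=0$ and $\operatorname{div}(BP)=0$. By \eqref{E}, we have $\sum_l\langle BPe_l,\nabla_lv^\top\rangle=E\langle\zeta,v\rangle$. Taking the divergence of \eqref{dG} therefore gives
$$
\Delta G=BP(\kappa I+2\beta B-2\alpha P)+2E\,\zeta\otimes\zeta.
$$
Since $\zeta\otimes\zeta\leq2\beta\,\eta\otimes\eta+\frac2k\,\xi\otimes\xi$, we conclude from \eqref{basic} and \eqref{bounds} that
\begin{equation}\label{Gbounds}
-C\widetilde G\leq\Delta\widetilde G\leq C\widetilde G,\qquad
\sum_l|\partial_lG|^2+|\Delta G|^2\leq CE.
\end{equation}

Fix $o\in M$. For a constant square matrix $U$ of order $n+2$, put $g_U=\tr(U^t\widetilde GU)$. By \eqref{growth} and \eqref{Gbounds}, $e^{t\Delta}g_U\leq e^{Ct}g_U$. Let $(V,\gamma)$ be either $(I_{n+2},1)$ or $(P(o),E(o))$. We claim that
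\begin{equation}\label{moment}
e^{t\Delta}(g_V^2)(o)\leq Ce^{Ct}\gamma^2.
\end{equation}
In the first case, $g_V=m+1+(n+2)E/k\leq C$. In the second case, we use
$$
G\leq2G(I_{n+2}-G)^2+2G^3,\qquad\tr G(I_{n+2}-G)^2=E,\qquad |V|^2=k.
$$
The operator norms of $G$ and $V$ are at most $C$, and $G(o)V=(BP)(o)$. Thus
$$
g_V\leq C\bigl(E+|GV|^2\bigr)\leq C\rho,\qquad\rho:=E+E(o)+|G-G(o)|^2.
$$
By \eqref{bounds} and \eqref{Gbounds}, $|\nabla\rho|+|\Delta\rho|\leq C\rho$, so $|\Delta\rho^2|\leq C\rho^2$. As $\rho$ is bounded and $\rho(o)=2E(o)$, \eqref{growth} proves \eqref{moment}.

For $\Lambda\geq C$, the matrix $F=\Lambda\widetilde G-\Delta\widetilde G$ satisfies $0\leq F\leq2\Lambda\widetilde G$. So the function $u=\tr(U^tFV)$ satisfies $|u|\leq2\Lambda\sqrt{g_Ug_V}$. By \eqref{bismut}, H\"older's inequality and \eqref{moment}, at $o$ we have
\begin{align*}
|\nabla e^{t\Delta}u|
&\leq2\Lambda e^{Ct}t^{-1/2}\bigl(e^{t\Delta}g_U\bigr)^{1/2}\bigl(e^{t\Delta}g_V^2\bigr)^{1/4}\\
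&\leq C_1\Lambda e^{C_1t}t^{-1/2}\sqrt{\gamma\,g_U(o)}.
\end{align*}
Here $C_1$ is a constant of the same kind as $C$. It is independent of $\Lambda$, and we may take it larger than all preceding constants. Choose $\Lambda=2C_1$ and differentiate \eqref{resolvent} for the function $\tr(U^t\widetilde GV)$. Differentiation under the integral is justified by \eqref{bismut}. At $o$ we obtain
$$
\bigl|\tr\bigl(U^t(\partial_l\widetilde G)V\bigr)\bigr|^2\leq C\gamma\tr(U^t\widetilde GU).
$$
Taking for $U$ the value of $\widetilde G^{-1}(\partial_l\widetilde G)V$ at $o$ yields
$$
\bigl|\widetilde G^{-1/2}(\partial_l\widetilde G)V\bigr|^2\leq C\gamma.
$$
In the basis $e_1,\dots,e_n,\xi,\eta$ at $o$, the matrices $\widetilde G$ and $V$ are diagonal. Keeping only the tangential entries and using \eqref{dG}, we get
$$
\sum_{i,j}\frac{V_{jj}^2\,(T_{ijl}+\delta_{ij}E_l/k)^2}{b_i+E/k}\leq C\gamma.
$$
Finally,
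$$
\sum_i\frac{V_{ii}^2(E_l/k)^2}{b_i+E/k}\leq\frac{CnE_l^2}{kE}\leq CE\leq C\gamma,
$$
and both assertions follow.
\end{proof}

\noindent
In the next lemma we also sum over $l$. It is a stochastic version of Glaeser's inequality, which bounds the derivative of a non-negative function by its value and its second derivative.

\begin{lemma}\label{glaeser}
Let $\theta=k^{-1/8}$. If $k$ is large, then at every point
$$
\sum_{b_i\leq\theta}\ \sum_{b_j\leq\theta}\ \sum_lT_{ijl}^2\leq C\sqrt\theta\,E.
$$
\end{lemma}

\begin{proof}
Fix $o$, and transport an eigenframe at $o$ parallel along $X_t$. Let $B(t)$ and $T(t)$ be the components of $B$ and $T$ in this frame, and let $T_l(t)$ be the matrix $(T_{ijl}(t))_{i,j}$. It\^o's formula for tensors (see \cite{h}) reads
$$
dB=\sqrt2\sum_lT_l\,dW^l+\Delta B\,dt,\qquad
dT=\sqrt2\sum_l\nabla_lT\,dW^l+\Delta T\,dt.
$$
Put $t=\sqrt\theta$. For large $k$ and $s\leq t$, \eqref{growth} gives $\mathbb E[E(X_s)]\leq2E(o)$. By \eqref{bounds} and It\^o's isometry, the second equation implies $\mathbb E|T(s)-T(0)|^2\leq CsE(o)$. The first equation then gives
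$$
B(t)=B(0)+Y+Z,\qquad Y=\sqrt2\sum_lT_l(0)W^l_t,\qquad\mathbb E|Z|^2\leq Ct^2E(o).
$$

Let a prime denote the principal submatrix on the fixed index set $\{i:b_i(o)\leq\theta\}$. The norm of the negative part $Y'_-$ is the distance from $Y'$ to the cone of non-negative matrices. Since $B(t)'\geq0$, we have
$$
|Y'_-|\leq|B(0)'|+|Z|.
$$
Moreover, $|B(0)'|^2\leq4\theta E(o)$ by \eqref{basic}. The matrices $Y'$ and $-Y'$ have the same distribution, so
$$
t\sum_l|T_l(0)'|^2=\frac12\mathbb E|Y'|^2=\mathbb E|Y'_-|^2\leq C(\theta+t^2)E(o).
$$
Dividing by $t$ proves the lemma.
\end{proof}

\begin{lemma}\label{kappa}
If $k$ is large, then $\kappa\leq C/\log k$.
\end{lemma}

\begin{proof}
Put $\delta=k^{-1/4}$ and $\varepsilon=1/\log k$, so that $\delta^{1/4}\leq16\varepsilon$. Choose a smooth non-increasing function $\varphi$ on $\mathbb R$ with
$$
\varphi=1\ \text{ on }(-\infty,\delta^2],\qquad
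\varphi=0\ \text{ on }[\delta,\infty),\qquad |s\varphi'(s)|\leq8\varepsilon.
$$
Let $\Phi(s)=\int_0^s\varphi$, and consider the smooth function
$$
f=E\,\tr\Phi(B/E).
$$
Write $s_i=b_i/E$ and $J=\{i:s_i\leq\delta\}$. At most $2m$ of the $b_i$ exceed $1/2$. So \eqref{basic} gives
\begin{equation}\label{count}
\sum_i\min(s_i,\delta)\leq4+2m\leq C,
\end{equation}
and hence $0<f\leq CE$. The first inequality of Lemma \ref{fisher} gives, for each $l$,
\begin{equation}\label{J}
\sum_{i\in J}\sum_jT_{ijl}^2\leq C\delta E.
\end{equation}

Applying \eqref{spectral} to $B/E$, we obtain
\begin{equation}\label{fll}
\begin{aligned}
f_{ll}={}&\sum_i\varphi(s_i)B_{ii,ll}+E_{ll}\sum_i\bigl(\Phi(s_i)-s_i\varphi(s_i)\bigr)\\
&+\frac1E\sum_{i,j}\varphi[s_i,s_j]\,(T_{ijl}-s_iE_l\delta_{ij})^2.
\end{aligned}
\end{equation}
We show that the last two terms are at most $C\varepsilon E$ in absolute value. For $s\geq0$, both $|\Phi(s)-s\varphi(s)|$ and $s^2|\varphi'(s)|$ are at most $8\varepsilon\min(s,\delta)$. By \eqref{bounds} and \eqref{count}, this settles the second term and gives $E^{-1}E_l^2\sum_is_i^2|\varphi'(s_i)|\leq C\varepsilon E$.

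It remains to bound $E^{-1}\sum_{i,j}|\varphi[s_i,s_j]|T_{ijl}^2$. By symmetry, it suffices to consider pairs with $b_i\leq b_j$. Such a pair contributes only if $i\in J$. Since $\delta^2\geq1/k$, we have $|\varphi'(s)|\leq16\varepsilon/(s+1/k)$ for $s\geq0$. Thus, if $b_j\leq1/2$,
$$
\frac{|\varphi[s_i,s_j]|}E\leq\frac{16\varepsilon}{b_i+E/k}\leq\frac{64\varepsilon p_j^2}{b_i+E/k}.
$$
By Lemma \ref{fisher}, these pairs contribute at most $C\varepsilon E$. If $b_j>1/2$, we use $b_i\leq\delta E\leq1/4$ to get $E^{-1}|\varphi[s_i,s_j]|\leq(b_j-b_i)^{-1}\leq4$. By \eqref{J}, these pairs contribute at most $C\delta E$.

Now multiply \eqref{fll} by $b_l\geq0$ and sum over $l$. Using $\sum_lb_l=m$, \eqref{box} and \eqref{norm}, we get
\begin{equation}\label{boxf}
\Box f\geq\frac Ek\sum_i\varphi(s_i)p_i-\sum_{i\in J}\sum_{j,l}T_{ijl}^2-\beta(m+E)\sigma-C\varepsilon E,
\end{equation}
where $\sigma=\sum_{i\in J}b_i$. We estimate the first three terms in turn.

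By \eqref{count}, at most $C\delta^{-2}=C\sqrt k$ indices have $s_i>\delta^2$. Since $\sum_ip_i=k$ and $p_i\leq1$,
$$
\sum_i\varphi(s_i)p_i\geq k-C\sqrt k.
$$

For the second term, let $\theta=\sqrt\delta=k^{-1/8}$. If $k$ is large, then $b_i\leq\theta$ for $i\in J$. We use Lemma \ref{glaeser} and the symmetry of $T$ for the indices $l$ with $b_l\leq\theta$. We use \eqref{J} for the other indices $l$, of which there are at most $m/\theta$. This gives
$$
\sum_{i\in J}\sum_{j,l}T_{ijl}^2\leq C\sqrt\theta\,E+\frac{C\delta}\theta E\leq C\varepsilon E.
$$

For the third term, note that $\sum_{i\notin J}b_i^2\geq m-\delta E\sigma\geq m(1-\delta E)\geq0$. By the Cauchy--Schwarz inequality,
$$
m^2(1-\delta E)^2\leq\sum_{i\notin J}b_i\sum_{i\notin J}b_i^3\leq(m-\sigma)(m+E).
$$
Hence $(m+E)\sigma\leq mE+2m^2\delta E$.

Substituting these estimates into \eqref{boxf}, we arrive at
$$
\Box f\geq(1-\beta m-C\varepsilon)E=(\kappa-C\varepsilon)E.
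$$
The function $f$ is bounded, $B\geq0$ and $\tr B=m$. So the generalized maximum principle gives a sequence along which $f\to\sup f>0$ and $\limsup\Box f\leq0$. Along it, $E\geq f/C$ stays away from zero. Therefore $\kappa\leq C\varepsilon$.
\end{proof}

\noindent
We can now finish the proof. For large $k$, Lemma \ref{kappa} and \eqref{norm} give $\beta m\geq1/2$. By \eqref{bounds},
$$
|(\Box B)_{ii}|\leq\sqrt m\,|\nabla T|\leq C\sqrt\kappa.
$$
Thus \eqref{box} implies, for large $k$ and every $i$,
$$
b_i\Bigl|b_i-1-\frac Em\Bigr|\leq C\Bigl(\sqrt\kappa+\frac1k\Bigr)\leq\frac1{20}.
$$
In particular, no $b_i$ lies in $(\frac1{10},\frac9{10})$. Since $b_2$ is continuous and $M^n$ is connected, one of the following two cases holds on all of $M^n$.

\vskip2mm
\noindent
{\it Case 1: $b_2\geq9/10$.} For $r\geq s\geq t\geq0$,
$$
Q(r,s,t)+r^2=s(2r-s)+t(2r+2s-t)\geq0.
$$
Hence $m+Q(b_i,b_j,b_l)\geq m-b_1^2\geq b_2^2\geq4/5$. Since $\beta\geq1/(2q)$, formula \eqref{omega} and Lemma \ref{kappa} give, for large $k$,
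$$
\omega_{ijl}\geq\frac2{5q}-\frac C{\log k}\geq\frac1{4q}.
$$
By \eqref{PT} and $|T|^2=\kappa E$, we obtain $\Delta E\geq E/(2q)$. As $E$ is bounded and positive, this contradicts the generalized maximum principle.

\vskip2mm
\noindent
{\it Case 2: $b_2\leq1/10$.} Put $x=b_1>1$. Then $E\leq x^2(x-1)$ and $x-b_2\geq9x/10$, so \eqref{lapx} gives
$$
\Delta x\leq-\frac7{27}\kappa\,x(x-1).
$$
By the generalized maximum principle, $\inf x=1$. On the other hand, $m=|B|^2\leq x^2+m/10$, so $x^2\geq9m/10>9/5$ everywhere. This is a contradiction.

\vskip2mm
\noindent
Both cases are impossible, and Theorem \ref{higher} is proved.
\qed

\end{document}
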